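\documentclass[10pt]{amsart}
\usepackage{a4}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\Comp}{\mathbb{C}}
\newcommand{\g}{\mathbb{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}
\title{Optimal hypercontractivity on free quantum groups of Kac type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The heat semigroup on a sphere becomes a contraction from $L^p$ to $L^q$ at the earliest time that its spectral gap permits. We prove the same for the free orthogonal quantum groups $O_N^+$: for all $N\geq 2$ and $1<p\leq q<\infty$, the optimal time is $\frac{N}{2}\log\frac{q-1}{p-1}$. This settles, in exact form, a conjecture of Brannan, Vergnioux and Youn about large $N$. For the free permutation quantum groups $S_N^+$ with $N\geq 100$, we determine the optimal logarithmic Sobolev constant and the optimal $L^2$--$L^q$ time for $2<q\leq 3$. The proofs use rapid decay to dominate third moments by those of class functions on $SU(2)$.
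\end{abstract}
\maketitle

\section{Introduction}

Mueller and Weissler \cite{MW82} proved that, for $1<p\leq q<\infty$, the heat semigroup on the sphere $S^d$ satisfies
\begin{equation}\label{sphere}
\|e^{t\Delta}\|_{L^p\to L^q}\leq 1\quad\text{if and only if}\quad t\geq \frac{1}{2d}\log\frac{q-1}{p-1}.
\end{equation}
Here $d$ is the spectral gap, and small perturbations of the constant function show that no earlier time is possible. By the theorem of Gross \cite{Gr75}, (\ref{sphere}) amounts to a logarithmic Sobolev inequality with the best constant.

The analogue of (\ref{sphere}) for free semicircular systems is due to Biane \cite{Bi97}. For the Poisson semigroup on free groups, partial results were obtained in \cite{JPPPR15} and \cite{RX16}, and the sharp logarithmic Sobolev inequality was recently proved by Xie and Zhang \cite{XZ26} and by Yao \cite{Ya26a,Ya26b}. These proofs rest on cubic estimates. The idea of bounding the entropy by a cubic polynomial appears in the work of Frank and Ivanisvili on cyclic groups \cite{FI26}.

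The free quantum groups $O_N^+$ and $S_N^+$ carry natural heat semigroups $(T_t)_{t\geq0}$, with spectral gaps $\frac1N$ and $\frac{1}{N-1}$ respectively. Let $\E$ be the associated Dirichlet form. We write
\[t_{\g}(p,q):=\inf\{t\geq 0:\|T_t\|_{L^p(\g)\to L^q(\g)}\leq 1\},\]
and denote by $c(\g)$ the least $c$ such that $\Ent(x^2)\leq c\,\E(x)$ for all positive $x\in L^\infty(\g)$. Franz, Hong, Lemeux, Ulrich and Zhang \cite{FHLUZ17} showed that these semigroups are hypercontractive and satisfy logarithmic Sobolev inequalities. Brannan, Vergnioux and Youn \cite{BVY22} improved the upper bounds for $O_N^+$. They conjectured that the lower bound $\frac{N}{2}\log(q-1)$ gives the asymptotic behaviour of $t_{O_N^+}(2,q)$ as $N\to\infty$. To our knowledge, the best upper bounds have so far exceeded this by a constant factor.

In this paper we prove the conjecture, with no error term, in every dimension and for all exponents. For $S_N^+$ the answer is not given by the spectral gap, but we can still compute it. As usual, $q'$ is the conjugate exponent of $q$.

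\begin{theorem}\label{main}
\begin{enumerate}
\item Let $N\geq 2$. Then $c(O_N^+)=2N$ and
\[t_{O_N^+}(p,q)=\frac{N}{2}\log\frac{q-1}{p-1}\quad\text{for all }1<p\leq q<\infty.\]
\item Let $N\geq 100$. Then
\[c(S_N^+)=\frac{N(N-1)}{N-2}\log(N-1),\]
and for all $2<q\leq 3$,
\[t_{S_N^+}(2,q)=\frac{N-1}{2}\log\frac{(N-1)^{1/q'}-(N-1)^{-1/q'}}{(N-1)^{1/q}-(N-1)^{-1/q}}.\]
\end{enumerate}
\end{theorem}

The values in (2) are those of the complete graph on $N$ vertices with the same spectral gap. Thus $S_N^+$ has the same constants as the space on which it acts.

Our starting point is Youn's approach to Hardy--Littlewood inequalities \cite{Yo18}. There an element $x$ is replaced by the $L^2$-norms $\|x_k\|_2$ of its components of length $k$, and the rapid decay property controls what is lost. The fusion rules then carry central elements to $SU(2)$ or $SO(3)$, where sharpness is tested. We combine these two steps and apply them to third moments. For every $y\in\Pol(O_N^+)$ of mean zero, central or not, we obtain
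\begin{equation}\label{idea}
|h(y^3)|\leq \int_{SU(2)}\Big(\sum_{k\geq 1}w_k\|y_k\|_2\,\chi_k\Big)^3,
\end{equation}
with explicit weights such that $w_1=1$.

To pass from third moments to entropy we use a cubic majorant, as in \cite{FI26}, but we adapt it to the element by Gaussian quadrature. This reduces the problem to a biased two-point space. The adaptation matters for $S_N^+$, where the extremal element is far from constant.

Section 3 contains the third moment estimates. Sections 4 and 5 prove the upper bounds in Theorem \ref{main}, and Section 6 the lower bounds. Section 7 records a by-product and the cases that remain open.

\section{Preliminaries}

\subsection{Free quantum groups}

Throughout, $\g$ is $O_N^+$ with $N\geq 2$ or $S_N^+$ with $N\geq 4$. Its fundamental representation $u=(u_{ij})_{1\le i,j\le N}$ is a unitary matrix with self-adjoint entries. For $S_N^+$ the entries are projections, and every row and column sums to $1$. The Haar state $h$ is a faithful trace on $L^\infty(\g)$, and $\|x\|_p=h(|x|^p)^{1/p}$. The $*$-algebra $\Pol(\g)$ generated by the $u_{ij}$ is dense in $L^p(\g)$ for $p<\infty$.

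The following facts are due to Banica \cite{Ba96,Ba99}. The irreducible representations $u^k$ are indexed by $k\geq0$, and $u^k$ occurs exactly once in $u^{\otimes k}$. It acts on the range $H_k$ of a real orthogonal projection $P_k$ on $(\Comp^N)^{\otimes k}$. Put $\delta=N$ for $O_N^+$ and $\delta=\sqrt N$ for $S_N^+$, and define
\[[0]=0,\qquad [1]=1,\qquad [k+1]=\delta[k]-[k-1].\]
Then $d_k:=\dim H_k$ is $[k+1]$ for $O_N^+$ and $[2k+1]$ for $S_N^+$.

Let $W_k$ be the span of the coefficients of $u^k$. These spaces are self-adjoint and mutually orthogonal. We write $x_k$ for the component in $W_k$ of $x\in L^2(\g)$. Every $x\in W_k$ has a unique \emph{coefficient matrix} $A=P_kAP_k$ such that
\begin{equation}\label{coeff}
x=\sum_{a,b}A_{ab}\,u_{a_1b_1}\cdots u_{a_kb_k},\qquad\text{and}\qquad \|x\|_2^2=\frac{\|A\|_{HS}^2}{d_k}.
\end{equation}
The rapid decay property \cite{Ve07,Br13} states that $\|x\|_\infty\leq C_N(1+k)\|x\|_2$ for $x\in W_k$. When $\delta=2$ this follows from $\|x\|_\infty\le d_k\|x\|_2$.

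\subsection{Fixed vectors}

Call a triple $(l,m,n)$ \emph{even} if it equals $(i+j,j+k,k+i)$, and \emph{odd} if it equals $(i+j+1,j+k+1,k+i+1)$, for some integers $i,j,k\geq 0$. These integers are then unique. By the fusion rules, $H_l\otimes H_m\otimes H_n$ contains a nonzero fixed vector exactly when the triple is even (for $O_N^+$), or even or odd (for $S_N^+$). This vector is unique up to a scalar.

Let $\alpha,\beta,\gamma$ run over the words of lengths $i,j,k$ in $\{1,\dots,N\}$, and let a bar denote reversal. For even and odd triples respectively, put
\[\xi=\sum_{\alpha,\beta,\gamma}e_{\alpha\bar\beta}\otimes e_{\beta\bar\gamma}\otimes e_{\gamma\bar\alpha},\qquad
\xi=\sum_{c=1}^N\sum_{\alpha,\beta,\gamma}e_{\alpha c\bar\beta}\otimes e_{\beta c\bar\gamma}\otimes e_{\gamma c\bar\alpha}.\]
These vectors come from noncrossing partitions (a pairing in the even case), so they are fixed by $u^{\otimes(l+m+n)}$. Set
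\[\Theta:=\|(P_l\otimes P_m\otimes P_n)\xi\|^2.\]

For $O_N^+$, the $P_k$ are the Jones--Wenzl projections, and $\Theta$ is the theta net \cite{KL94,BC18}
\begin{equation}\label{theta}
\Theta_\delta(l,m,n)=\frac{[i+j+k+1]!\,[i]!\,[j]!\,[k]!}{[i+j]!\,[j+k]!\,[k+i]!}.
\end{equation}

For $S_N^+$, fattening of partitions identifies the intertwiners with the even part of the Temperley--Lieb category with parameter $\delta$ \cite{Ba99,KS08,Br13}. It sends $P_k$ to the Jones--Wenzl projection on $2k$ strands. It sends $\xi$ to a multiple of the pairing attached to the even triple $(2l,2m,2n)$, whose squared norm is $\delta^{l+m+n}$. Now $\|\xi\|^2=\delta^{l+m+n-\varepsilon}$, where $\varepsilon=0$ for even triples and $\varepsilon=1$ for odd ones. Therefore
\begin{equation}\label{thetaS}
\Theta=\delta^{-\varepsilon}\,\Theta_\delta(2l,2m,2n).
\end{equation}

\subsection{The heat semigroups}

View $d_k$ as a polynomial in $N$, and put $\lambda_k=d_k'(N)/d_k(N)$. The heat semigroup is
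\[T_tx=\sum_{k\ge0} e^{-t\lambda_k}x_k.\]
It consists of normal, unital, completely positive maps that preserve $h$; see \cite{CFK14,FKS16,FHLUZ17}. We set
\[Lx=\sum_k\lambda_kx_k,\qquad \E(x)=\sum_k\lambda_k\|x_k\|_2^2,\qquad \Ent(x)=h(x\log x)-h(x)\log h(x).\]

The polynomial $d_k$ has $k$ real roots $\rho<N$, and $\lambda_k=\sum_\rho (N-\rho)^{-1}$. The mean of the roots is $0$ for $O_N^+$ and $(2k-1)/k\geq 1$ for $S_N^+$. Hence Jensen's inequality gives
\begin{equation}\label{gap}
\lambda_k\geq k\lambda_1,\qquad \lambda_1=\tfrac1N\ \text{ for }O_N^+,\qquad \lambda_1=\tfrac{1}{N-1}\ \text{ for }S_N^+.
\end{equation}
For $O_2^+$ one has $\lambda_k=k(k+2)/6$.

Let $\Pol_+(\g)$ be the set of elements of $\Pol(\g)$ that are positive and invertible in $L^\infty(\g)$. The next reduction is standard; for (2), compare \cite{RX16}.

\begin{lemma}\label{reduction}
\begin{enumerate}
\item Let $a_k\geq 0$. If $\Ent(x^2)\leq\sum_{k\geq1}a_k\|x_k\|_2^2$ holds on $\Pol_+(\g)$, then it holds for all positive $x\in L^\infty(\g)$.
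\item Let $1<p\leq q<\infty$. If $\|T_tx\|_q\leq\|x\|_p$ holds on $\Pol_+(\g)$, then it holds on $L^p(\g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $s>0$. By rapid decay and (\ref{gap}), the series of $T_sx+s$ converges in norm, so its partial sums eventually lie in $\Pol_+(\g)$. Entropy is continuous along bounded $L^2$-convergent sequences of positive elements. Pass to the limit in the partial sums, and then let $s\to0$.

(2) The elements $z^*z+s$ with $z\in \Pol(\g)$ and $s>0$ are dense in the positive cone of $L^p(\g)$. So the inequality holds for positive $x$. For any bounded $x$, the matrix $\left(\begin{smallmatrix}|x^*|&x\\x^*&|x|\end{smallmatrix}\right)$ is positive. By complete positivity,
\[T_tx=(T_t|x^*|)^{1/2}\,v\,(T_t|x|)^{1/2}\]
for a contraction $v$. H\"older's inequality and density finish the proof.
\end{proof}

\subsection{The two-point space}

For $\theta\geq0$ and $q>2$, put
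\[\Phi(\theta)=2\theta\coth\theta,\qquad R_q(\theta)=\frac{\sinh(2\theta/q')}{\sinh(2\theta/q)},\]
with the values at $0$ defined by continuity. We use the following classical theorem. See the appendix of \cite{DS96} for the first inequality, and \cite{Ol03} or [Theorem 10.18, \cite{OD14}] for the second.

\begin{theorem}\label{twopoint}
Consider a two-point probability space whose masses have ratio $e^{2\theta}$. Every real function $X$ on it, with mean $\mu$ and variance $V$, satisfies
\[\Ent(X^2)\leq\Phi(\theta)V,\qquad \|X\|_q^2\leq \mu^2+R_q(\theta)V.\]
Both constants are optimal.
\end{theorem}

The function $f(s)=s\coth s$ satisfies $0\leq f'\leq1$ and $s\leq f(s)\leq1+s^2/3$. Moreover $(\log R_q)'(\theta)=\theta^{-1}\big(f(2\theta/q')-f(2\theta/q)\big)$. Consequently,
\begin{align}
0\leq\Phi'&\leq2, & 2\theta\leq\Phi(\theta)&\leq 2+\tfrac23\theta^2,\label{Phi}\\
0\leq(\log R_q)'&\leq2\big(1-\tfrac2q\big), & \log R_q(\theta)&\geq2\big(1-\tfrac2q\big)\theta.\label{Rq}
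\end{align}
The last inequality uses $\sinh(a+b)\geq e^b\sinh a$ for $a,b\geq0$.

\section{Third moment inequalities}

\subsection{General approach}

Let $x$ be self-adjoint and not a scalar. Its \emph{normal form} is
\[x=\mu+\sqrt V\,y,\qquad \mu=h(x),\quad V>0,\quad h(y)=0,\quad \|y\|_2=1.\]
We define $\theta(x)\geq0$ by
\[2\sinh\theta(x)=|h(y^3)|.\]
The next lemma is an instance of the classical error formula for Gaussian quadrature.

\begin{lemma}\label{quadrature}
Let $x\in L^\infty(\g)$ be positive, invertible and not a scalar. Then
\[\Ent(x^2)\leq\Phi(\theta(x))V,\qquad\text{and}\qquad \|x\|_q^2\leq \mu^2+R_q(\theta(x))V\quad\text{for }2<q\leq3.\]
\end{lemma}

\begin{proof}
Write $h(y^3)=2\sinh\vartheta$ with $\vartheta\in\mathbb R$. Let $Z$ take the values $e^{\vartheta}$ and $-e^{-\vartheta}$, with probabilities proportional to $e^{-\vartheta}$ and $e^{\vartheta}$. Then $Z$ has mean zero and $Z^2=1+2Z\sinh\vartheta$. So $Z$ and $y$ have the same first three moments. In particular,
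\[h\big((y+e^{-\vartheta})(y-e^{\vartheta})^2\big)=0.\]
Since $y$ is not a scalar, $y+e^{-\vartheta}$ cannot be positive and invertible. Hence the two values $s_1<s_2$ of $X:=\mu+\sqrt VZ$ satisfy $s_1\geq\min\mathrm{spec}(x)>0$.

Let $\varphi(s)$ be $s^2\log s^2$ or $s^q$. In both cases $\varphi^{(4)}\leq0$ on $(0,\infty)$. Let $Q$ be the polynomial of degree at most three that agrees with $\varphi$ to first order at $s_1$ and $s_2$. For each $s>0$ there is $\zeta>0$ with
\[\varphi(s)-Q(s)=\tfrac1{24}\varphi^{(4)}(\zeta)(s-s_1)^2(s-s_2)^2\leq0.\]
Therefore
\[h(\varphi(x))\leq h(Q(x))=\mathbb EQ(X)=\mathbb E\varphi(X).\]
Since also $h(x^2)=\mathbb EX^2$, Theorem \ref{twopoint} applied to $X$ gives both claims.
\end{proof}

We also need two estimates for scalar sequences. If $\chi_k$ are the characters of $SU(2)$, the left side of (\ref{even}) below equals $\int_{SU(2)}(\sum_k b_k\chi_k)^3$.

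\begin{lemma}\label{hankel}
Let $(b_k)_{k\geq1}$ be nonnegative and finitely supported. Summing over ordered triples of positive integers, we have
\begin{align}
\sum_{(l,m,n)\ \mathrm{even}}b_lb_mb_n&\leq\Big(\sum_k(k+2)b_k^2\Big)\Big(\sum_k(k-1)b_k^2\Big)^{\frac12},\label{even}\\
\sum_{(l,m,n)\ \mathrm{odd}}b_lb_mb_n&\leq\Big(\sum_kk\,b_k^2\Big)^{\frac32}.\label{odd}
\end{align}
\end{lemma}

\begin{proof}
Every real symmetric matrix $H$ satisfies $\tr(H^3)\leq\tr(H^2)^{3/2}$. The choice $H=(b_{i+j+1})_{i,j\geq0}$ gives (\ref{odd}).

For (\ref{even}), let $S$ be the left side, $B=\sum_k b_k^2$ and $F=\sum_k(k-1)b_k^2$. If $F=0$, then $S=0$. Otherwise put $b_0=B/\sqrt F$ and $H=(b_{i+j})_{i,j\geq0}$. Then
\[\tr(H^3)=b_0^3+3b_0B+S,\qquad \tr(H^2)=b_0^2+2B+F=\frac{(B+F)^2}{F}.\]
Hence
\[S\leq \frac{(B+F)^3-B^3-3B^2F}{F^{3/2}}=(3B+F)\sqrt F.\qedhere\]
\end{proof}

\subsection{A trilinear form of the rapid decay property}

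Let $C(l,m,n)$ be the least constant such that
\[|h(xyz)|\leq C(l,m,n)\|x\|_2\|y\|_2\|z\|_2\qquad(x\in W_l,\ y\in W_m,\ z\in W_n).\]
Estimates of the following kind underlie the proofs of rapid decay in \cite{Ve07,Br13,BVY22}. We give the proof because we need the constants. For $\delta>2$, define $r\in(0,1)$ by $r+r^{-1}=\delta^2-2$.

\begin{proposition}\label{trilinear}
We have $C(l,m,n)=0$ if $H_l\otimes H_m\otimes H_n$ has no nonzero fixed vector. Otherwise the following hold.
\begin{enumerate}
\item $C(l,m,n)\leq\sqrt{d_ld_md_n}/\Theta$.
\item $C(l,m,n)^2\leq\min\{d_l,d_m,d_n\}$.
\item Let $\delta\geq3$ and $K:=\dfrac{\sqrt{1-r}}{1-2r}$. Then $C(l,m,n)\leq K$ for even triples, and $C(l,m,n)\leq K\sqrt N$ for odd triples.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A,B,C$ be the coefficient matrices of $x,y,z$. Applying $h$ to the entries of a representation gives the projection onto its fixed vectors. So $h(xyz)=0$ if there is no nonzero fixed vector. Otherwise, with the real unit vector $\eta=\Theta^{-1/2}(P_l\otimes P_m\otimes P_n)\xi$,
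\begin{equation}\label{haar}
h(xyz)=\langle(A\otimes B\otimes C)\eta,\eta\rangle=\Theta^{-1}\langle(A\otimes B\otimes C)\xi,\xi\rangle.
\end{equation}

(1) For an even triple, the last inner product is
\[\sum A_{\alpha\bar\beta,\alpha'\bar\beta'}\,B_{\beta\bar\gamma,\beta'\bar\gamma'}\,C_{\gamma\bar\alpha,\gamma'\bar\alpha'}=\tr(\tilde A\tilde B\tilde C).\]
Here $\tilde A$ has the entries of $A$, arranged in rows $(\alpha,\alpha')$ and columns $(\beta,\beta')$, and similarly for $\tilde B$ and $\tilde C$. Its modulus is at most $\|A\|_{HS}\|B\|_{HS}\|C\|_{HS}$. For an odd triple we get one such trace for each pair of middle letters $(c,c')$, and H\"older's inequality in $(c,c')$ gives the same bound. Now use (\ref{coeff}).

(2) Since $h$ is a trace, we may assume that $d_m$ is the minimum. By Frobenius reciprocity, $\eta$ defines an intertwiner from the conjugate of $u^l$ to $u^m\otimes u^n$. As $\g$ is of Kac type, Schur's lemma shows that this is a multiple of an isometry. Hence
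\[\|(A^*\otimes1\otimes1)\eta\|=d_l^{-1/2}\|A\|_{HS}=\|x\|_2.\]
In the same way, $\|(1\otimes1\otimes C)\eta\|=\|z\|_2$. By (\ref{haar}),
\[|h(xyz)|\leq\|B\|\,\|x\|_2\|z\|_2\leq\sqrt{d_m}\,\|x\|_2\|y\|_2\|z\|_2.\]

(3) We have $[k]=r^{(1-k)/2}(1-r^k)/(1-r)$. Put $(r)_k=\prod_{s=1}^k(1-r^s)$. For an even triple, let $\nu=i+j+k$. Then (\ref{theta}) becomes
\[\Theta_\delta(l,m,n)=\frac{r^{-\nu/2}}{1-r}\,(r)_{\nu+1}\,\frac{(r)_i}{(r)_{i+j}}\,\frac{(r)_j}{(r)_{j+k}}\,\frac{(r)_k}{(r)_{k+i}}.\]
The last three quotients are at least $1$, and $(r)_{\nu+1}\geq1-\sum_{s\geq1}r^s=\frac{1-2r}{1-r}$. On the other hand,
\[\sqrt{[l+1][m+1][n+1]}\leq r^{-\nu/2}(1-r)^{-3/2}.\]
Thus $\sqrt{[l+1][m+1][n+1]}\leq K\,\Theta_\delta(l,m,n)$, and (1) gives the claim for $O_N^+$. For $S_N^+$, apply this inequality to $(2l,2m,2n)$ and use (\ref{thetaS}).
\end{proof}

We can now prove (\ref{idea}). For $O_N^+$, define $w_1=1$ and, for $k\geq2$,
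\[w_k^2=\tfrac65\quad\text{if }N\geq3,\qquad w_k^2=1+\tfrac k4\quad\text{if }N=2.\]

\begin{corollary}\label{weights}
For $O_N^+$ we have $C(l,m,n)\leq w_lw_mw_n$ whenever $l,m,n\geq1$. In particular, (\ref{idea}) holds.
\end{corollary}

\begin{proof}
If $N\geq3$, then $r<0.146$. An even triple of positive integers that contains $1$ is a permutation of $(1,k,k+1)$ with $k\geq1$. For such a triple $\Theta=d_{k+1}$, so that
\[C(l,m,n)^2\leq\frac{d_1d_k}{d_{k+1}}.\]
For $N\geq3$, the right side is at most $N\sqrt r=1+r<\frac65$. For $N=2$, it equals $1+\frac{k}{k+2}\leq1+\frac{k+1}{4}$. In both cases it is at most $w_{k+1}^2$, which suffices.

Now let $l,m,n\geq2$. For $N\geq3$, Proposition \ref{trilinear}(3) gives
\[C(l,m,n)^2\leq K^2\leq\frac{0.854}{0.708^2}<\Big(\frac65\Big)^3.\]
For $N=2$, we have $d_k=k+1\leq w_k^6$ when $k\geq2$. Proposition \ref{trilinear}(2) then gives $C(l,m,n)^2\leq(d_ld_md_n)^{1/3}\leq w_l^2w_m^2w_n^2$.
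\end{proof}

\section{Logarithmic Sobolev inequalities}

\subsection{Free orthogonal quantum groups}

Put $a_k=k$ if $N\geq3$, and $a_k=k(k+2)/3$ if $N=2$. In both cases $a_k\leq N\lambda_k$. So for $N\geq3$ we prove more than is needed: the length function can replace the heat generator.

\begin{theorem}\label{LSI-O}
Let $N\geq2$. Every positive $x\in L^\infty(O_N^+)$ satisfies
\[\Ent(x^2)\leq2\sum_{k\geq1}a_k\|x_k\|_2^2\leq2N\,\E(x).\]
\end{theorem}

\begin{proof}
By Lemma \ref{reduction} we may assume that $x\in\Pol_+(O_N^+)$ is not a scalar. Let $x=\mu+\sqrt Vy$ be its normal form, and put
\[b_k=\|y_k\|_2,\qquad D=\sum_{k\geq1}(a_k-1)b_k^2.\]

For all $k\geq1$ we have
\begin{equation}\label{compare}
(k-1)w_k^2\leq\tfrac65(a_k-1),\qquad (k+2)w_k^2\leq3+\tfrac95(a_k-1).
\end{equation}
This is immediate if $k=1$ or $N\geq3$. If $N=2$ and $k\geq2$, then $a_k-1=(k-1)(k+3)/3$, and the two inequalities reduce to $5(k+4)\leq8(k+3)$ and $(7k+8)(k-2)\geq0$.

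Apply Corollary \ref{weights}, then (\ref{even}) to the sequence $(w_kb_k)$, and then (\ref{compare}). Since $\sum_k b_k^2=1$, we obtain
\[|h(y^3)|\leq\big(3+\tfrac95D\big)\sqrt{\tfrac65D}.\]
Put $s=\sqrt{3D}$. The right side equals $3\sqrt{2/5}\;s\,(1+s^2/5)$, and
\[3\sqrt{\tfrac25}\;s\Big(1+\frac{s^2}5\Big)\leq\frac{19}{10}\,s\Big(1+\frac{s^2}5\Big)\leq2s\Big(1+\frac{s^2}6+\frac{s^4}{120}\Big)\leq2\sinh s.\]
The middle inequality holds because $\frac1{10}-\frac7{150}v+\frac1{60}v^2$ has negative discriminant.

Hence $\theta(x)\leq\sqrt{3D}$. By Lemma \ref{quadrature} and (\ref{Phi}),
\[\Ent(x^2)\leq\Phi(\sqrt{3D})V\leq2(1+D)V=2\sum_{k\geq1}a_k\|x_k\|_2^2.\qedhere\]
\end{proof}

\subsection{Free permutation quantum groups}

In this subsection $N\geq100$. Put
\[\theta_N=\tfrac12\log(N-1),\qquad \sigma=2\sinh\theta_N=\frac{N-2}{\sqrt{N-1}},\qquad \kappa=\Big(\frac{N-1}{N-2}\Big)^2.\]
Since $r\leq1/97$, we have the numerical bounds
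\begin{equation}\label{numbers}
K\leq1.02,\qquad K\sqrt N\leq1.04\,\sigma,\qquad \sigma\geq9.8,\qquad\kappa\leq1.021.
\end{equation}
The elements $f_{ij}=(Nu_{ij}-1)/\sqrt{N-1}$ belong to $W_1$ and satisfy
\[\|f_{ij}\|_2=1,\qquad f_{ij}^2=1+\sigma f_{ij},\qquad h(f_{ij}^3)=\sigma.\]

We first show that they maximize the third moment in $W_1$, with a stability estimate. Stability is needed because the term $h(y_1^2y_2)$ is linear in $y_2$, while the energy gained from $y_2$ is quadratic.

\begin{lemma}\label{levelone}
Let $y\in W_1$ be self-adjoint with $\|y\|_2=1$. There is $\beta\in[0,1]$ such that
\[h(y^3)\leq\sigma(1-0.4\,\beta^2)\qquad\text{and}\qquad|h(y^2v)|\leq2K\beta\|v\|_2\quad\text{for all }v\in W_2.\]
\end{lemma}

\begin{proof}
The projection $P=P_1$ has entries $P_{ab}=\delta_{ab}-\frac1N$. For the triple $(1,1,1)$ we have $\Theta=\sum_{a,b}P_{ab}^3=(N-1)(N-2)/N$. So (\ref{haar}) says that elements $x,x',x''\in W_1$ with coefficient matrices $A,A',A''$ satisfy
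\begin{equation}\label{cubic}
h(xx'x'')=\frac{N}{(N-1)(N-2)}\sum_{a,b}A_{ab}A'_{ab}A''_{ab}.
\end{equation}

The coefficient matrix $A$ of $y$ is real, has zero row sums, and satisfies $\sum A_{ab}^2=N-1$. The coefficient matrix of $f_{ij}$ has entries $NP_{ai}P_{jb}/\sqrt{N-1}$. Hence
\[h(yf_{ij})=\frac{NA_{ij}}{(N-1)^{3/2}}.\]
Choose $(i,j)$ to maximize this number, call the maximum $\alpha\in[0,1]$, and write $f=f_{ij}$. From (\ref{cubic}) and $A_{ab}^3\leq A_{ij}A_{ab}^2$ we get
\begin{equation}\label{crude}
h(y^3)\leq\alpha\kappa\sigma\leq\kappa\sigma.
\end{equation}

Write $y=\alpha f+z$, so that $z\perp f$ and $\beta:=\|z\|_2=\sqrt{1-\alpha^2}$. If $\beta\geq\frac12$, then (\ref{crude}) gives
\[\frac{h(y^3)}{\sigma}\leq\kappa-\frac{\beta^2}{2}\leq1+0.084\,\beta^2-\frac{\beta^2}2\leq1-0.4\,\beta^2.\]

Suppose that $\beta\leq\frac12$. We have $h(f^2z)=0$, and $h(z^3)\leq\kappa\sigma\beta^3$ by (\ref{crude}) applied to $z$. The coefficient matrix of $z$ vanishes at $(i,j)$, and $P_{ai}P_{jb}\leq N^{-2}$ at every other position. So (\ref{cubic}) gives $h(fz^2)\leq\sigma\beta^2/(N-2)^2$. Therefore
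\[\frac{h(y^3)}{\sigma}\leq\alpha^3+\frac{3\beta^2}{(N-2)^2}+\kappa\beta^3\leq1-\beta^2+0.001\,\beta^2+0.511\,\beta^2\leq1-0.4\,\beta^2.\]

Finally, $y^2=\alpha^2f^2+\alpha fz+zy$, and $f^2$ is orthogonal to $W_2$. The triple $(1,1,2)$ is even, so Proposition \ref{trilinear}(3) gives the second claim.
\end{proof}

\begin{proposition}\label{angle}
Let $x\in\Pol(S_N^+)$ be self-adjoint with normal form $\mu+\sqrt Vy$, and put $D=\sum_{k\geq1}(k-1)\|y_k\|_2^2$. Then
\[\theta(x)\leq\theta_N+2.29\,D.\]
\end{proposition}

\begin{proof}
Put $b_k=\|y_k\|_2$. We split $h(y^3)=\sum h(y_ly_my_n)$ into three parts.

First take $(1,1,1)$ and the permutations of $(1,1,2)$. By Lemma \ref{levelone},
\begin{align*}
h(y_1^3)+3h(y_1^2y_2)&\leq\sigma b_1^3-0.4\,\sigma b_1^3\beta^2+6Kb_1^2b_2\beta\\
&\leq\sigma b_1^3+\frac{22.5\,K^2}{\sigma}\,b_1b_2^2\leq\sigma b_1^3+\frac{22.5\,K^2}{\sigma}D.
\end{align*}

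By Proposition \ref{trilinear}(3) and (\ref{odd}), the other odd triples contribute at most
\[K\sqrt N\big((1+D)^{3/2}-b_1^3\big).\]

The other even triples are the permutations of $(1,k,k+1)$ with $k\geq2$, and those with all entries at least $2$. For the former,
\[6b_1\sum_{k\geq2}b_kb_{k+1}\leq3\Big(b_2^2+2\sum_{k\geq3}b_k^2\Big)\leq3D.\]
For the latter, (\ref{even}) with $b_1$ replaced by $0$ gives the bound $4D^{3/2}\leq D+4D^2$. So these triples contribute at most $4K(D+D^2)$.

Add the three parts. Using (\ref{numbers}), together with $b_1^3\geq1-\frac32D$ and $(1+D)^{3/2}\leq1+\frac32D+\frac38D^2$, we get
\begin{align*}
\frac{h(y^3)}{\sigma}&\leq1.04\,(1+D)^{3/2}-0.04\,b_1^3+0.244\,D+0.417\,(D+D^2)\\
&\leq1+2.281\,D+0.807\,D^2\leq e^{2.29D}.
\end{align*}
The same bound holds for $-y$. Hence
\[\sinh\theta(x)\leq e^{2.29D}\sinh\theta_N\leq\sinh(\theta_N+2.29\,D).\qedhere\]
\end{proof}

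Since $\theta_N\geq\frac12\log99>2.29$, the proposition implies
\begin{equation}\label{angle2}
\theta(x)\leq\theta_N+\theta_ND.
\end{equation}

\begin{theorem}\label{LSI-S}
Let $N\geq100$. Every positive $x\in L^\infty(S_N^+)$ satisfies
\[\Ent(x^2)\leq\frac{N\log(N-1)}{N-2}\sum_{k\geq1}k\|x_k\|_2^2\leq\frac{N(N-1)\log(N-1)}{N-2}\,\E(x).\]
\end{theorem}

\begin{proof}
By Lemma \ref{reduction} we may assume that $x\in\Pol_+(S_N^+)$ is not a scalar. From (\ref{angle2}) and (\ref{Phi}),
\[\Phi(\theta(x))\leq\Phi(\theta_N)+2\theta_ND\leq(1+D)\Phi(\theta_N).\]
Now $\Phi(\theta_N)=\frac{N}{N-2}\log(N-1)$ and $(1+D)V=\sum_kk\|x_k\|_2^2$. So Lemma \ref{quadrature} gives the first inequality, and (\ref{gap}) gives the second.
\end{proof}

\section{Hypercontractivity}

For $O_N^+$ we use Gross's argument, whose non-commutative form is due to Olkiewicz and Zegarli\'nski \cite{OZ99}. We recall the proof in our setting.

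\begin{proposition}\label{gross}
For $1<p\leq q<\infty$, we have $t_\g(p,q)\leq\dfrac{c(\g)}4\log\dfrac{q-1}{p-1}$.
\end{proposition}

\begin{proof}
Let $x=\sum_as_ae_a$ be positive and invertible, with finitely many spectral projections $e_a$. The numbers $\nu_{ab}=h(e_aT_te_b)$ are nonnegative and symmetric, and for real functions $\varphi,\psi$,
\[h\big(\varphi(x)(1-T_t)\psi(x)\big)=\frac12\sum_{a,b}\nu_{ab}(\varphi(s_a)-\varphi(s_b))(\psi(s_a)-\psi(s_b)).\]
For $\rho>1$ and $s,s'>0$, the Cauchy--Schwarz inequality gives
\[(s^{\rho/2}-s'^{\rho/2})^2\leq\frac{\rho^2}{4(\rho-1)}(s-s')(s^{\rho-1}-s'^{\rho-1}).\]
Hence
\[h\big(x^{\rho/2}(1-T_t)x^{\rho/2}\big)\leq\frac{\rho^2}{4(\rho-1)}\,h\big(x^{\rho-1}(1-T_t)x\big).\]
By norm approximation this holds for all positive invertible $x$. For $x\in\Pol_+(\g)$, divide by $t$ and let $t\to0$. With $c=c(\g)$, we obtain
\begin{equation}\label{SV}
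\Ent(x^\rho)\leq c\,\E(x^{\rho/2})\leq\frac{c\rho^2}{4(\rho-1)}\,h(x^{\rho-1}Lx).
\end{equation}

Now fix $x\in\Pol_+(\g)$. Put $z=T_tx\in\Pol_+(\g)$ and $\rho=\rho(t)=1+(p-1)e^{4t/c}$. Then
\[\frac{d}{dt}\log\|z\|_\rho=\frac1{h(z^\rho)}\Big(\frac{4(\rho-1)}{c\rho^2}\Ent(z^\rho)-h(z^{\rho-1}Lz)\Big)\leq0\]
by (\ref{SV}). Thus $\|T_tx\|_{\rho(t)}\leq\|x\|_p$, and Lemma \ref{reduction} applies.
\end{proof}

Together with Theorem \ref{LSI-O}, this gives the upper bounds in Theorem \ref{main}(1). For $S_N^+$, Gross's argument does not give the optimal time, so we use the second half of Lemma \ref{quadrature} instead.

\begin{theorem}\label{hyper-S}
Let $N\geq100$ and $2<q\leq3$. Then $t_{S_N^+}(2,q)\leq\frac{N-1}2\log R_q(\theta_N)$.
\end{theorem}

\begin{proof}
Put $R=R_q(\theta_N)$ and $t=\frac{N-1}2\log R$. By Lemma \ref{reduction} it suffices to consider $x\in\Pol_+(S_N^+)$ that is not a scalar. Let $T_tx=\mu+\sqrt Vy$ be the normal form of $T_tx$, and let $D$ be the corresponding quantity in Proposition \ref{angle}. By (\ref{angle2}) and (\ref{Rq}),
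\[\log R_q(\theta(T_tx))\leq\log R+2\big(1-\tfrac2q\big)\theta_ND\leq(1+D)\log R.\]
Lemma \ref{quadrature}, Jensen's inequality and (\ref{gap}) now give
\begin{align*}
\|T_tx\|_q^2&\leq\mu^2+VR^{1+D}\leq\mu^2+V\sum_{k\geq1}R^k\|y_k\|_2^2\\
&\leq\mu^2+V\sum_{k\geq1}e^{2t\lambda_k}\|y_k\|_2^2=\|x\|_2^2.\qedhere
\end{align*}
\end{proof}

\section{Sharpness}

It remains to prove the lower bounds. For $O_N^+$ they are known, and central elements suffice.

\begin{proof}[Proof of Theorem \ref{main}]
(1) The character $\chi=\sum_iu_{ii}\in W_1$ is self-adjoint, with $h(\chi)=0$ and $h(\chi^2)=1$. For $x=1+\epsilon\chi$ and small $\epsilon$,
\[\Ent(x^2)=2\epsilon^2+O(\epsilon^3),\qquad\E(x)=\frac{\epsilon^2}N,\qquad\|x\|_p=1+\frac{p-1}2\epsilon^2+O(\epsilon^3).\]
Hence $c(O_N^+)\geq2N$. Since $T_tx=1+\epsilon e^{-t/N}\chi$, contractivity from $L^p$ to $L^q$ forces $(q-1)e^{-2t/N}\leq p-1$. The upper bounds are Theorem \ref{LSI-O} and Proposition \ref{gross}.

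(2) The projection $u_{11}$ has trace $\frac1N$, so it generates a two-point space whose masses have ratio $e^{2\theta_N}$. On this space $T_t$ multiplies the mean zero part by $e^{-t/(N-1)}$. For $x=1+(N-2)u_{11}$, a direct computation gives
\[\Ent(x^2)=\frac{(N-1)(N-2)}{N}\log(N-1),\qquad\E(x)=\frac{(N-2)^2}{N^2}.\]
So equality holds in Theorem \ref{LSI-S}. By the optimality of $R_q(\theta_N)$ in Theorem \ref{twopoint}, contractivity from $L^2$ to $L^q$ forces $e^{2t/(N-1)}\geq R_q(\theta_N)$. This matches Theorem \ref{hyper-S}, and $R_q(\theta_N)$ is the quotient displayed in Theorem \ref{main}(2).
\end{proof}

\section{Some remarks on Fourier coefficients and the remaining cases}

\subsection{Inequalities with constant one}

The Hardy--Littlewood inequalities of \cite{Yo18} bound the norms $\|x_k\|_2$ by $\|x\|_p$ with polynomial weights, up to a constant. Theorem \ref{main} gives a companion with constant one. By Beckner's argument \cite{Be89}, it also gives a sharp Sobolev-type inequality.

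\begin{corollary}
Let $N\geq2$ and $1<p<2$. Every $x\in L^2(O_N^+)$ satisfies
\[\sum_{k\geq0}(p-1)^{N\lambda_k}\|x_k\|_2^2\leq\|x\|_p^2,\qquad\|x\|_2^2-\|x\|_p^2\leq(2-p)N\,\E(x).\]
The constant $(2-p)N$ is optimal.
\end{corollary}

\begin{proof}
The first inequality is $\|T_tx\|_2\leq\|x\|_p$ at $t=\frac N2\log\frac1{p-1}$. The second follows from it, since $1-(p-1)^a\leq(2-p)a$ for $a\geq1$. The elements $1+\epsilon\chi$ show optimality.
\end{proof}

\subsection{What is not covered}

The lower bounds for $S_N^+$ in Section 6 hold for all $N\geq4$ and $q>2$, but we have not proved that they are attained when $N<100$ or $q>3$. The threshold $100$ comes from the numerical estimates in Section 4.2 and was not optimized. The restriction $q\leq3$ comes from the sign of the fourth derivative in Lemma \ref{quadrature}. That lemma is applied to the distribution of an element under a trace, so the method does not treat free orthogonal quantum groups of non-Kac type.

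\begin{thebibliography}{FHLUZ17}

\bibitem[Ba96]{Ba96} T. Banica, \emph{Th\'eorie des repr\'esentations du groupe quantique compact libre $O(n)$}, C. R. Acad. Sci. Paris S\'er. I Math. 322 (1996).

\bibitem[Ba99]{Ba99} T. Banica, \emph{Symmetries of a generic coaction}, Math. Ann. 314 (1999).

\bibitem[Be89]{Be89} W. Beckner, \emph{A generalized Poincar\'e inequality for Gaussian measures}, Proc. Amer. Math. Soc. 105 (1989).

\bibitem[Bi97]{Bi97} P. Biane, \emph{Free hypercontractivity}, Comm. Math. Phys. 184 (1997).

\bibitem[Br13]{Br13} M. Brannan, \emph{Reduced operator algebras of trace-preserving quantum automorphism groups}, Doc. Math. 18 (2013).

\bibitem[BC18]{BC18} M. Brannan and B. Collins, \emph{Highly entangled, non-random subspaces of tensor products from quantum groups}, Comm. Math. Phys. 358 (2018).

\bibitem[BVY22]{BVY22} M. Brannan, R. Vergnioux and S.-G. Youn, \emph{Property RD and hypercontractivity for orthogonal free quantum groups}, Int. Math. Res. Not. (2022).

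\bibitem[CFK14]{CFK14} F. Cipriani, U. Franz and A. Kula, \emph{Symmetries of L\'evy processes on compact quantum groups, their Markov semigroups and potential theory}, J. Funct. Anal. 266 (2014).

\bibitem[DS96]{DS96} P. Diaconis and L. Saloff-Coste, \emph{Logarithmic Sobolev inequalities for finite Markov chains}, Ann. Appl. Probab. 6 (1996).

\bibitem[FI26]{FI26} R. L. Frank and P. Ivanisvili, \emph{Sharp log-Sobolev inequalities on finite cyclic groups}, preprint (2026).

\bibitem[FHLUZ17]{FHLUZ17} U. Franz, G. Hong, F. Lemeux, M. Ulrich and H. Zhang, \emph{Hypercontractivity of heat semigroups on free quantum groups}, J. Operator Theory 77 (2017).

\bibitem[FKS16]{FKS16} U. Franz, A. Kula and A. Skalski, \emph{L\'evy processes on quantum permutation groups}, in: Noncommutative analysis, operator theory and applications, Birkh\"auser, 2016.

\bibitem[Gr75]{Gr75} L. Gross, \emph{Logarithmic Sobolev inequalities}, Amer. J. Math. 97 (1975).

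\bibitem[JPPPR15]{JPPPR15} M. Junge, C. Palazuelos, J. Parcet, M. Perrin and \'E. Ricard, \emph{Hypercontractivity for free products}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015).

\bibitem[KL94]{KL94} L. H. Kauffman and S. L. Lins, \emph{Temperley--Lieb recoupling theory and invariants of 3-manifolds}, Princeton University Press, 1994.

\bibitem[KS08]{KS08} V. Kodiyalam and V. S. Sunder, \emph{Temperley--Lieb and non-crossing partition planar algebras}, Contemp. Math. 456 (2008).

\bibitem[MW82]{MW82} C. E. Mueller and F. B. Weissler, \emph{Hypercontractivity for the heat semigroup for ultraspherical polynomials and on the $n$-sphere}, J. Funct. Anal. 48 (1982).

\bibitem[OD14]{OD14} R. O'Donnell, \emph{Analysis of Boolean functions}, Cambridge University Press, 2014.

\bibitem[Ol03]{Ol03} K. Oleszkiewicz, \emph{On a nonsymmetric version of the Khinchine--Kahane inequality}, in: Stochastic inequalities and applications, Birkh\"auser, 2003.

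\bibitem[OZ99]{OZ99} R. Olkiewicz and B. Zegarli\'nski, \emph{Hypercontractivity in noncommutative $L_p$ spaces}, J. Funct. Anal. 161 (1999).

\bibitem[RX16]{RX16} \'E. Ricard and Q. Xu, \emph{A noncommutative martingale convexity inequality}, Ann. Probab. 44 (2016).

\bibitem[Ve07]{Ve07} R. Vergnioux, \emph{The property of rapid decay for discrete quantum groups}, J. Operator Theory 57 (2007).

\bibitem[XZ26]{XZ26} Xie and Zhang, preprint (2026), Theorem 1.2, as reported in Section 3 of \cite{Ya26b}.

\bibitem[Ya26a]{Ya26a} G. Yao, \emph{Sharp logarithmic Sobolev inequalities on free groups by variational comparison}, arXiv:2609.17303.

\bibitem[Ya26b]{Ya26b} G. Yao, \emph{Sharp quantum logarithmic Sobolev inequalities via group gradings}, arXiv:2610.25180.

\bibitem[Yo18]{Yo18} S.-G. Youn, \emph{Hardy--Littlewood inequalities on compact quantum groups of Kac type}, Anal. PDE 11 (2018).

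\end{thebibliography}

\end{document}
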